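\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\UU}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\BM}{\overline H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\gr}{\operatorname{gr}}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\title{The rational cohomology ring of the moduli space of GIT-stable plane curves, and of hypersurfaces, of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

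\begin{document}

\maketitle

\begin{abstract}
We determine the rational cohomology ring and the mixed Hodge structure of the moduli space of GIT-stable plane curves of every degree $d\ge3$, with closed formulas for all Betti numbers.
The even part of the ring is an explicit quotient of the cohomology of $B\GL_3(\C)$.
The odd part is an explicit module with zero multiplication, and it vanishes exactly for $d=3,4,5,7$.
For hypersurfaces of any dimension and degree we show that the cohomology is a direct sum of Tate structures, and we compute it, with all products, from two explicit complexes of modules over a polynomial ring.
The case of plane quartics is a theorem of Dolgikh and Gorinov.
\end{abstract}

\section{Introduction}

The GIT-stable hypersurfaces of degree $d$ in $\C P^n$ have a moduli space with finite quotient singularities.
This space is usually not compact, because there are strictly semistable hypersurfaces, and then Kirwan's theory \cite{Kir} does not directly give its cohomology.
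For plane quartics the cohomology ring was found by Dolgikh and Gorinov \cite[Theorem A]{DG}.
It is pure and generated by three characteristic classes.
Here we treat all degrees and all dimensions.

Fix $n\ge1$ and $d\ge3$.
Let $\Pi=\C[x_0,\dots,x_n]_d$ and $G=\GL_{n+1}(\C)$, and let $\UU\subset X\subset\Pi$ be the sets of stable and of semistable forms for $\SL_{n+1}(\C)$.
The moduli space and its dimension are
\[
M=\UU/G,\qquad N=\tbinom{n+d}{n}-(n+1)^2 .
\]
Cohomology, Borel--Moore homology $\BM_*$ and Chow groups have rational coefficients.

Let $T\subset G$ be the diagonal torus, $W$ the Weyl group, and $\varepsilon_i$ the weight of $x_i$.
Put
\[
S=H^*(BT)=\Q[\varepsilon_0,\dots,\varepsilon_n],\qquad S^W=H^*(BG)=\Q[s_1,\dots,s_{n+1}],
\]
where the $s_i$ are the elementary symmetric polynomials.
The ring $H^*(M)=H_G^*(\UU)$ is an $S^W$-algebra.
A subscript $k$ on a graded module refers to polynomial degree, and a superscript $\sgn$ to the anti-invariants of $W$.
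Integration along the fibre of $BT\to BG$ is, up to sign,
\[
\int f=\frac1\Delta\sum_{w\in W}\sgn(w)\,wf,\qquad \Delta=\prod_{i<j}(\varepsilon_i-\varepsilon_j).
\]

An \emph{exponent} is a vector $m\in\Z_{\ge0}^{n+1}$ with sum $d$.
We identify a vector $m$ with the linear form $\sum m_i\varepsilon_i$, and write $c=\frac d{n+1}(1,\dots,1)$.
Let $\Lambda$ be the finite set of primitive $\lambda\in\Z^{n+1}$ such that $\lambda^\perp$ is spanned by $c$ and some exponents.
Define
\[
e_\lambda=\prod_{\langle m,\lambda\rangle<0}m,\qquad
I=\Bigl(\int fe_\lambda\ \Bigm|\ f\in S,\ \lambda\in\Lambda\Bigr)\subset S^W ,
\]
where the product runs over exponents.
It is enough to take $f$ from a basis of $S$ over $S^W$.

Our first result concerns plane curves, $n=2$, and uses the following data.
\begin{itemize}
\item Put $\delta=1$ if $3\mid d$, and $\delta=0$ otherwise.
\item Let $\LL$ be the set of lines through $c$ that contain exponents on both sides of $c$.
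For $\ell\in\LL$, let $f_\ell^\pm$ be the products of the exponents on the two open half-lines, and $a_\ell^\pm$ their degrees.
Let $u_\ell$ be a direction vector of $\ell$, and $w_\ell\in\{1,2\}$ the order of the stabiliser of $\ell$ in $W$.
Call $\ell$ a \emph{root line} if $u_\ell$ is proportional to some $\varepsilon_i-\varepsilon_j$.
\item Put $\fa_\ell=\bigl(f_\ell^++f_\ell^-,\ (f_\ell^+-f_\ell^-)/u_\ell\bigr)$ for root lines and $\fa_\ell=(f_\ell^+,f_\ell^-)$ for all other lines, and
\[
Q=\operatorname{coker}\Bigl(S^W\to\bigl(\textstyle\bigoplus_{\ell\in\LL}S/\fa_\ell\bigr)^W\Bigr).
\]
\item For $i\ge0$, let $\tau_{\ell,i}$ be the number $\max\bigl(0,\min(a_\ell^+,a_\ell^-,\lfloor(a_\ell^++a_\ell^--i)/2\rfloor)\bigr)$, rounded down to an even number if $\ell$ is a root line.
Put $\tau_i=\sum_{\ell\in\LL}\tau_{\ell,i}$.
\item Let $\FF$ be the fan cut out on the plane $c^\perp$ by the lines $\mathbb R\lambda$, $\lambda\in\Lambda$, and the three Weyl walls.
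For a cone $\sigma\in\FF$, let $\nu(\sigma)$ be the number of exponents that are non-negative on $\sigma$.
Let $P_\sigma(t)$ be the Hilbert series of $S^{W_\sigma}$, where $W_\sigma$ is the stabiliser of $\sigma$.
\end{itemize}

\begin{alphatheorem}\label{thm:A}
Let $M$ be the moduli space of GIT-stable plane curves of degree $d\ge3$.
\begin{enumerate}
\item[(1)] The mixed Hodge structures $H^{2k}(M)$ and $H^{2k-1}(M)$ are direct sums of copies of $\Q(-k)$.
The Betti numbers $b_j$ of $M$ are given by
\begin{align*}
\sum_kb_{2N-2k}\,t^k&=\frac{t^\delta\sum_{i\ge0}t^{i+\tau_i}}{(1-t^2)(1-t^3)}-\sum_{\sigma\in\FF/W}(-1)^{\dim\sigma}\,t^{\nu(\sigma)-3}P_\sigma(t),\\
\sum_kb_{2N-2k-1}\,t^k&=t^\delta\sum_{i\ge0}t^i\Biggl(\sum_{\ell\in\LL/W}\frac{1-t^{\tau_{\ell,i}}}{(1-t)(1-t^{w_\ell})}-\frac{1-t^{\tau_i}}{(1-t^2)(1-t^3)}\Biggr).
\end{align*}
\item[(2)] As a ring, $H^{\mathrm{even}}(M)=\Q[s_1,s_2,s_3]/I$.
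As a module over it, $H^{\mathrm{odd}}(M)$ is the dual of $Q$, with $H^{2N-2k-1}(M)=(Q_{k-\delta})^\vee$.
The product of any two odd classes is zero.
\item[(3)] The classes $s_1,s_2,s_3$ generate $H^*(M)$ if and only if $d\in\{3,4,5,7\}$.
\end{enumerate}
\end{alphatheorem}

Expanding the formulas for small $d$ gives the following values.
The first row is that of \cite{DG}.
\[
\small
\begin{array}{c|l|l}
d&b_0,b_2,b_4,\dots&\text{non-zero odd Betti numbers}\\ \hline
4&1,1,2,2,1&\text{none}\\
5&1,1,2,3,4,5,5,4,3,2,1&\text{none}\\
6&1,1,2,3,4,5,7,8,9,9,8,6,5,3,3,1,1&b_{27}=b_{31}=b_{33}=b_{35}=1\\
7&1,1,2,3,4,5,7,8,10,12,14,16,19,&\text{none}\\
 &\quad 18,18,17,15,12,11,8,7,5,4,2,2&
\end{array}
\]

Our second result holds for every $n$.
For $J\subset\Lambda$, let $e_J$ be the product of the exponents that are negative on at least one element of $J$.
Define $\int_J$ like $\int$, using the group $W_J$ of permutations that fix each element of $J$ and the product of its positive roots.
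Let $I_J\subset S$ be the ideal generated by
\[
\int_Jf\,g_{J,\mu},\qquad\text{where}\quad f\in S,\quad\mu\in\Z^{n+1}\cap c^\perp,\quad g_{J,\mu}=\prod_{m\perp J,\ \langle m,\mu\rangle\ge0}m .
\]
Take two sets of exterior variables $\eta_\lambda$ and $\theta_\lambda$ indexed by $\Lambda$, with monomials $\eta_J$ and $\theta_J$, and put
\[
A_p=\bigoplus_{|J|=p}S\,e_J\,\eta_J\ \subset\ S\otimes{\textstyle\bigwedge}(\eta),\qquad\qquad
C^p=\bigoplus_{|J|=p}(S/I_J)\,\theta_J .
\]
Then $A$ is a differential graded algebra with $\partial\eta_\lambda=1$, and $C$ is a complex whose differential is left multiplication by $\sum\theta_\lambda$.
Letting $\eta_\lambda$ act as $\partial/\partial\theta_\lambda$ makes $C$ a differential graded $A$-module.
The proofs will show that these operations are well defined.
The group $W$ acts on everything.

\begin{alphatheorem}\label{thm:B}
Let $M$ be the moduli space of GIT-stable hypersurfaces of degree $d\ge3$ in $\C P^n$.
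\begin{enumerate}
\item[(1)] Each $H^j(M)$ is a direct sum of Tate structures.
The multiplicity of $\Q(-k)$ in $H^{2k-p}(M)$ is $\dim H^p(C)^W_{N-k}$, and it is zero unless $0\le p\le n-1$.
\item[(2)] Multiplication by $\Delta$ is injective on $H^*(C)^W$, and every $a\in H_*(A)^{\sgn}$ maps $H^*(C)^W$ into $\Delta\cdot H^*(C)^W$.
There is an isomorphism of $S^W$-algebras
\[
H^*(M)\ \cong\ \bigl\{\Delta^{-1}a\bigm| a\in H_*(A)^{\sgn}\bigr\}\ \subset\ \operatorname{End}\bigl(H^*(C)^W\bigr),
\]
where the product on the right is composition.
The elements $a\in H_p(A)^{\sgn}_{k+\deg\Delta}$ give the $\Q(-k)$-part of $H^{2k-p}(M)$.
\item[(3)] The pure part of $H^*(M)$, where $p=0$, is the ring $S^W/I$.
The cycle class map identifies it with the Chow ring of $[\UU/G]$.
\end{enumerate}
\end{alphatheorem}

Theorem \ref{thm:B} needs no classification of singularities or of stabilisers.
For $n\ge3$ it determines the ring by finite linear algebra with the exponents, but we do not obtain a closed formula for the Betti numbers.

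\subsection*{Related work}

The closest result is \cite[Theorem A]{DG}, the case $(n,d)=(2,4)$.
Its proof starts from Dolgikh's computation of $H^*(\UU)$ by conical resolutions \cite{Dol1}; see also \cite{Dol2}.
We neither use nor compute $H^*(\UU)$.
Our ideal $I$ extends the description of the relations in \cite{DG} by integrals of an Euler class.

For binary forms, $n=1$, the ring is due to Feh\'er, N\'emethi and Rim\'anyi \cite{FNR}.
Ascher and Lee compute the Chow ring of the stack of stable quartics, and show that Chow ring and cohomology agree for the stacks of \emph{semistable} hypersurfaces \cite[Theorem 9.15, Corollary 7.2]{AL}.
The moduli space of stable sextics is open in that of K3 surfaces of degree two, whose Betti numbers were studied by Kirwan and Lee \cite{KL} and corrected by Canning, Oprea and Pandharipande \cite{COP}.
Formulas for Hodge--Poincar\'e series of stable quotients are given in \cite{Gon}.

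The comparison of a GIT quotient with the quotient by a maximal torus goes back to Ellingsrud and Str{\o}mme \cite{ES}, Brion \cite{Bri} and Martin \cite{Mar}.
Their results concern the semistable locus.
To pass to the stable locus we use the exact sequences of the orbit filtration, due to Allday, Franz and Puppe \cite{AFP} for tori and to Franz \cite{Fra} for compact groups.

\subsection*{Strategy of the proofs}

In Section \ref{sec:add} we express $H_c^*(M)$ through the fixed loci of subtori in $X$.
These are semistable loci for Levi subgroups, so their equivariant cohomology is known, and this produces the complex $C$.
In Section \ref{sec:mult} we show that every class on $M$, once multiplied by $\Delta$, extends to the stable locus of the torus.
That locus is the complement of a union of coordinate subspaces, and $A$ computes its equivariant cohomology.
This gives Theorem \ref{thm:B}.

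For plane curves, $C$ reduces to an interpolation problem for a finite scheme supported on the line $s_1=0$.
We solve it in Section \ref{sec:curves} with the hard Lefschetz theorem and deduce Theorem \ref{thm:A}.

\section{Additive structure of $H^*(M;\Q)$}\label{sec:add}

\subsection{Moment maps and fixed loci}

For $J\subset\Lambda$, let $\Pi_J$ be the span of the monomials $x^m$ with $\langle m,\lambda\rangle\ge0$ for all $\lambda\in J$, and let $\Pi^J$ be the span of those with $m\perp J$.
Thus $\Pi_J=\bigcap_{\lambda\in J}\Pi_\lambda$, and $e_J$ is the Euler class of $\Pi/\Pi_J$.
Put
\[
Z=\bigcup_{\lambda\in\Lambda}\Pi_\lambda,\qquad\qquad \HH=H_T^*(X,X\cap Z).
\]
The elements of $\Lambda$ generate the rays of the fan cut out on $c^\perp$ by the exponents.
By the Hilbert--Mumford criterion, $\Pi\setminus Z$ is therefore the stable locus of $T\cap\SL_{n+1}(\C)$, and $\Pi\setminus\UU=G\cdot Z$.

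Let $K=U(n+1)$ and $T_c=T\cap K$, and choose a $K$-invariant Hermitian norm on $\Pi$.
Let $\Phi$ be the moment map of $SU(n+1)$ on the unit sphere of $\Pi$.
Its diagonal part is
\begin{equation}\label{eq:moment}
\Phi_T\Bigl(\sum v_mx^m\Bigr)=\sum\|v_mx^m\|^2\,(m-c).
\end{equation}
Put $Y=\Phi^{-1}(0)$, $Y^s=Y\cap\UU$ and $Y_T=\Phi_T^{-1}(0)$.
These sets are semialgebraic.
Let $\overline M\supset M$ be the GIT compactification.
We use the following standard facts \cite[Chapter 8]{MFK}, \cite{Nee,Sch}.
\begin{itemize}
\item The map $Y/K\to\overline M$ is a homeomorphism, and it takes $Y^s/K$ onto $M$.
The set $Y^s$ consists of the points of $Y$ with finite stabiliser, and $\Phi$ is a submersion at these points.
\item Likewise, $Y_T\setminus Z$ is the set of points of $Y_T$ with finite stabiliser in $T_c$.
The map $\Phi_T$ is a submersion there, and $(Y_T\setminus Z)/T_c=(\Pi\setminus Z)/T$.
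\item There is a $K$-equivariant deformation retraction of $X$ onto $Y$.
\end{itemize}

\begin{lemma}\label{lem:fixed}
We have $H_T^*(X\cap\Pi_J)=S/I_J$ for every $J$.
Restriction to $Y$ gives an isomorphism $\HH\cong H_c^*\bigl((Y\setminus Z)/T_c\bigr)$.
\end{lemma}

\begin{proof}
The projection of $v\in\Pi_J$ to $\Pi^J$ is the limit of $v$ under the one-parameter subgroup $\sum_{\lambda\in J}\lambda$.
So it is semistable if and only if $v$ is, and $X\cap\Pi_J$ is a vector bundle over $X\cap\Pi^J$.

Let $L$ be the centraliser of $J$ in $G$, whose Weyl group is $W_J$.
By Luna's theorem \cite{Lun}, a vector fixed by a subtorus is semistable if and only if it is semistable for the centraliser of that subtorus.
Thus $X\cap\Pi^J$ is the semistable locus of $L\cap\SL_{n+1}(\C)$ in $\Pi^J$.
The first claim follows from Lemma \ref{lem:ss} and the equality $H_T^*=S\otimes_{S^{W_J}}H_L^*$.

By \eqref{eq:moment}, $Y\cap\Pi_J=Y\cap\Pi^J$.
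This is a deformation retract of $X\cap\Pi^J$, because the retraction of $X$ preserves the fixed set of any subgroup of $K$.
Mayer--Vietoris now gives $\HH\cong H_{T_c}^*(Y,Y\cap Z)$.
The second claim follows, since $Y$ is compact and $T_c$ acts on $Y\setminus Z$ with finite stabilisers.
\end{proof}

\subsection{Cohomology with compact supports}

For a compact connected Lie group $K'$, let $F(K')$ be the space of Cartan subalgebras of its Lie algebra.
It is the quotient of the flag manifold by the Weyl group, so it is \emph{acyclic}, meaning that it has the rational cohomology of a point.
The next lemma is in the spirit of the centraliser decompositions of \cite{JM}.

\begin{lemma}\label{lem:cartan}
Let $H\subset K'$ be a closed connected subgroup with Lie algebra $\fh\ne0$.
Then the closed subset $F_\fh(K')=\{\mathfrak c\in F(K')\mid\mathfrak c\cap\fh\ne0\}$ is acyclic.
\end{lemma}

\begin{proof}
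Fix an inner product on $\fh$.
Let $B$ be the set of positive semidefinite self-adjoint operators on $\fh$ of trace one whose image is an abelian subalgebra.
Consider the compact set
\[
\Gamma=\{(\mathfrak c,q)\in F(K')\times B\mid\operatorname{im}q\subset\mathfrak c\}.
\]
Its projection to $F_\fh(K')$ has non-empty convex fibres.
Its fibre over $q\in B$ is the space of Cartan subalgebras of the centraliser of $\operatorname{im}q$, which is acyclic.
By the Vietoris--Begle theorem, $H^*(F_\fh(K'))\cong H^*(B)$.
The right-hand side does not depend on $K'$.
For $K'=H$ the left-hand side is $H^*(F(H))=\Q$.
\end{proof}

The quotient map $X\to\overline M$ sends $X\cap Z$ into $\overline M\setminus M$.
Pull-back therefore gives a morphism of mixed Hodge structures
\[
\kappa\colon H_c^*(M)=H^*(\overline M,\overline M\setminus M)\longrightarrow\HH .
\]

\begin{proposition}\label{prop:kappa}
The map $\kappa$ is an isomorphism onto $\HH^W$.
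\end{proposition}

\begin{proof}
By Lemma \ref{lem:fixed}, $\HH^W$ is the compactly supported cohomology of $(Y\setminus Z)/N_K(T_c)$.
Consider the map from this space to $Y/K=\overline M$.
Let $H$ be the stabiliser of a point of $Y$, with Lie algebra $\fh$.
The point $kH$ of its orbit has finite stabiliser in $T_c$ exactly when $\operatorname{Ad}_k^{-1}(\operatorname{Lie}T_c)$ meets $\fh$ trivially.
So the fibre over this orbit is $(F(K)\setminus F_\fh(K))/H$.

Over $M$ the map is proper and $H$ is finite, so the fibres $F(K)/H$ are acyclic.
Over $\overline M\setminus M$ we have $\fh\ne0$, and $H$ acts on $F(K)\setminus F_\fh(K)$ with finite stabilisers.
The compactly supported cohomology of the fibre is then $H_H^*(F(K),F_\fh(K))$, which vanishes by Lemma \ref{lem:cartan}.
The Leray spectral sequence with compact supports gives the result.
\end{proof}

\subsection{The complex $C$}

We write $\gr$ for the associated graded of the weight filtration.

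\begin{proposition}\label{prop:C}
There is a $W$-equivariant isomorphism of $S$-modules $\gr\HH\cong H^*(C)$, under which $H^p(C)_k$ has degree $2k+p$ and type $\Q(-k)$.
Moreover, $H^p(C)=0$ for $p\ge n$.
\end{proposition}

\begin{proof}
The closed cover of $X\cap Z$ by the sets $X\cap\Pi_\lambda$ gives a spectral sequence of mixed Hodge structures
\[
E_1^{p,q}=\bigoplus_{|J|=p}H_T^q(X\cap\Pi_J)\ \Longrightarrow\ \HH^{p+q}.
\]
By Lemma \ref{lem:fixed} its first page is $C$.
The odd rows are zero and row $2k$ is a sum of copies of $\Q(-k)$.
So it degenerates at $E_2$, and the resulting filtration of $\HH$ is the weight filtration.

The complex $C$ is the quotient of the exact complex $S\otimes\bigwedge(\theta)$ by $C'=\bigoplus I_J\theta_J$, so $H^p(C)=H^{p+1}(C')$.
The ideal $I_J$ depends only on the span of $J$.
Filter $C'$ by the dimension of this span.
The graded pieces are sums, over subspaces $E\subset c^\perp$, of an ideal tensored with the complex spanned by those $\theta_J$ for which $J$ spans $E$.
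For $E\ne0$ this is the cochain complex of the simplex on $\Lambda\cap E$ relative to the subcomplex of non-spanning subsets.
By Folkman's theorem \cite{Fol}, that subcomplex has reduced cohomology only in dimension $\dim E-2$.
So the piece belonging to $E$ has cohomology only for $|J|=\dim E\le n$.
Hence $H^{p+1}(C')=0$ for $p\ge n$.
\end{proof}

\section{Multiplicative structure of $H^*(M;\Q)$}\label{sec:mult}

We first extend Borel--Moore classes from $Y^s$ to $Y$.
We then use this to lift cohomology classes to $\Pi\setminus Z$, and finally compute how the lifts act on $\HH$.

\subsection{Extending Borel--Moore classes}

Equivariant Borel--Moore homology for $K$ and $T_c$ is defined with Stiefel manifolds as finite-dimensional models of $EK$.
If the stabilisers are finite, it is dual, up to a shift, to the compactly supported cohomology of the orbit space.
For $K$-spaces, Leray--Hirsch gives $\BM^{T_c}_*=S\otimes_{S^W}\BM^K_*$.

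The following lemma is a case of \cite[Proposition 4.3]{AFP} and \cite[Proposition 6.2]{Fra}.
We include a proof, whose first half follows \cite{AFP}.

\begin{lemma}\label{lem:extend}
The restrictions $\BM_*^{T_c}(Y)\to\BM_*^{T_c}(Y\setminus Z)\to\BM_*^{T_c}(Y^s)$ are surjective.
\end{lemma}

\begin{proof}
Let $Y_j\subset Y$ be the closed set of points whose stabiliser in $T_c$ has dimension at least $j$.
Then $Y_j\setminus Y_{j+1}$ is a finite disjoint union of open and closed pieces, on each of which the connected stabiliser is a fixed subtorus $T'$ of dimension $j$.
Choosing a complement to $T'$, we see that the equivariant homology of such a piece is free of finite rank over $H^*(BT')$.
So every non-zero $S$-submodule of $\BM_*^{T_c}(Y_j\setminus Y_{j+1})$ has Krull dimension $j$.

We show by descending induction that every non-zero submodule of $\BM_*^{T_c}(Y_j)$ has dimension at least $j$.
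If this holds for $j+1$, then the connecting map $\BM_*^{T_c}(Y_j\setminus Y_{j+1})\to\BM_{*-1}^{T_c}(Y_{j+1})$ is zero, because its image has dimension at most $j$.
So
\[
0\to\BM_*^{T_c}(Y_{j+1})\to\BM_*^{T_c}(Y_j)\to\BM_*^{T_c}(Y_j\setminus Y_{j+1})\to0
\]
is exact, which gives the claim for $j$.
For $j=0$ this sequence shows that the first restriction is onto.

The composite
\[
\BM_*^{T_c}(Y\setminus Z)\to\BM_*^{T_c}(Y^s)\to\BM_*^K(Y^s)
\]
of restriction and push-forward is dual to $\kappa$, so it is onto by Proposition \ref{prop:kappa}.
Hence $\BM_*^{T_c}(Y)\to\BM_*^K(Y^s)$ is onto.
This map factors through $\BM_*^K(Y)$, so $\BM_*^K(Y)\to\BM_*^K(Y^s)$ is onto.
Tensoring with $S$ shows that $\BM_*^{T_c}(Y)\to\BM_*^{T_c}(Y^s)$ is onto.
\end{proof}

\subsection{Reduction to the stable locus of the torus}

We have $H_T^*(\UU)=S\otimes_{S^W}H^*(M)=H_{T_c}^*(Y^s)$, and $S^{\sgn}=\Delta S^W$.
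So for each $a\in H_T^*(\Pi\setminus Z)^{\sgn}$ there is a unique class $r(a)\in H^*(M)$ with
\[
a|_\UU=\Delta\cdot r(a).
\]
Up to a Tate twist, $r$ is a morphism of mixed Hodge structures.
The ring $H_T^*(\Pi\setminus Z)$ acts on $\HH$ by cup product, since $\HH$ is the cohomology of the extension by zero of the constant sheaf on $X\setminus Z$.

\begin{proposition}\label{prop:lift}
The map $r$ is surjective, the map $y\mapsto\Delta\kappa(y)$ is injective, and
\begin{equation}\label{eq:action}
a\cdot\kappa(y)=\Delta\cdot\kappa\bigl(r(a)\,y\bigr)\qquad\text{for all }a\in H_T^*(\Pi\setminus Z)^{\sgn},\ y\in H_c^*(M).
\end{equation}
\end{proposition}

\begin{proof}
Let $b\in H^*(M)$.
By Lemma \ref{lem:extend}, the class $b\frown[Y^s]$ extends to $\BM_*^{T_c}(Y)$.
Push an extension forward to $Y_T$, and restrict it to the oriented manifold $Y_T\setminus Z$.
Its Poincar\'e dual is a class
\[
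a\in H_{T_c}^*(Y_T\setminus Z)=H_T^*(\Pi\setminus Z).
\]
On the open subset $Y_T\cap\UU$, the class $a$ is the Gysin image of $b$ from the closed submanifold $Y^s$.
As in \cite{Mar}, this submanifold is cut out transversally by the off-diagonal part of $\Phi$, so its normal bundle has Euler class $\pm\Delta$.
Hence $a|_{Y^s}=\pm\Delta b$.
The anti-invariant component of $\pm a$ is a preimage of $b$ under $r$.

Next, $\Delta\kappa(y)$ is the image of $\Delta\otimes y$ under the extension by zero
\[
S\otimes_{S^W}H_c^*(M)=H_c^*(Y^s/T_c)\longrightarrow H_c^*\bigl((Y\setminus Z)/T_c\bigr)=\HH .
\]
This map is dual to the second restriction of Lemma \ref{lem:extend}, so it is injective.
The map $y\mapsto\Delta\otimes y$ is injective because $\Delta S^W$ is a direct summand of $S$.

Finally, $\kappa$ factors through the map $H_T^*(X,X\setminus\UU)\to\HH$.
This map is linear over $H_T^*(\Pi\setminus Z)$, which acts on the source through $H_T^*(\UU)$.
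There $a$ acts as $\Delta r(a)$, and \eqref{eq:action} follows.
\end{proof}

\subsection{The algebra $A$ and the cohomology ring}

The algebra $A$ is a specialisation of the Taylor resolution of a monomial ideal.
The splitting argument at the end of the next proof is the usual one for toric varieties; compare \cite{Tot}.

\begin{proposition}\label{prop:A}
There is a $W$-equivariant isomorphism $\gr H_T^*(\Pi\setminus Z)\cong H_*(A)$, under which $H_p(A)_k$ has degree $2k-p$ and type $\Q(-k)$.
It turns the action on $\gr\HH$ into the action of $H_*(A)$ on $H^*(C)$.
Moreover, $H_T^*(\Pi\setminus Z)$ is a direct sum of Tate structures.
\end{proposition}

\begin{proof}
We work on a finite-dimensional model of the homotopy quotient of $\Pi$ by $T$, and use the same letter for an invariant subset and its homotopy quotient.
Let $\mathcal S$ be the sheaf of singular cochains, which is a multiplicative flasque resolution of $\Q$.
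Put
\[
\widetilde A=\bigoplus_J\Gamma_{\Pi_J}(\Pi,\mathcal S)\,\eta_J,\qquad\qquad
\widetilde C=\bigoplus_J\Gamma\bigl(X\cap\Pi_J,\mathcal S|_{X\cap\Pi_J}\bigr)\,\theta_J ,
\]
with the total differentials, where $\Gamma_{\Pi_J}$ denotes sections supported in $\Pi_J$.

The differential graded algebra $\Gamma(\Pi,\mathcal S)\otimes\bigwedge(\eta)$ acts on $\Gamma(\Pi,\mathcal S)\otimes\bigwedge(\theta)$.
It contains $\widetilde A$ as a subalgebra, and $\widetilde C$ is a quotient of this module.
Suppose that $\alpha$ is supported in $\Pi_J$ and that the support of $\beta$ misses $X\cap\Pi_{J\cup J'}$.
Then the support of $\alpha\beta$ misses $X\cap\Pi_{J'}$.
So the action of $\widetilde A$ descends to $\widetilde C$.

By Mayer--Vietoris for supports, the algebra map $\widetilde A\to\Gamma(\Pi\setminus Z,\mathcal S)$ that kills the terms with $J\ne\emptyset$ is a quasi-isomorphism.
By Mayer--Vietoris for closed covers, so is the inclusion into the term $J=\emptyset$ of $\widetilde C$ of the sections over $X$ whose support misses $Z$.
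These maps respect the actions.
Hence the action of $H^*(\widetilde A)$ on $H^*(\widetilde C)$ is the cup product action of $H_T^*(\Pi\setminus Z)$ on $\HH$.

Filter both complexes by $|J|$.
For $\widetilde C$ we get the spectral sequence of Proposition \ref{prop:C}.
For $\widetilde A$ we get the Mayer--Vietoris spectral sequence with supports, again one of mixed Hodge structures.
Its first page is $A$, because the Thom isomorphism identifies the cohomology with supports in $\Pi_J$ with $Se_J\subset S$.
By construction, the action on the first pages is induced by that of $S\otimes\bigwedge(\eta)$ on $S\otimes\bigwedge(\theta)$.
Both spectral sequences have pure rows, so they degenerate at $E_2$ and induce the weight filtrations.
This proves the first two claims.

Squaring all the coefficients of a form preserves each $\Pi_J$ and its complement, and is compatible with the squaring map of $T$.
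It acts on $(A_p)_k$ by $2^k$.
It also induces an algebraic endomorphism of $(\Pi\setminus Z)/T$, and so an endomorphism of the mixed Hodge structure $H_T^*(\Pi\setminus Z)$.
Its eigenspaces split the weight filtration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Propositions \ref{prop:lift} and \ref{prop:A}, $H^*(M)$ is a quotient of a direct sum of Tate structures, hence is such a sum.
Since $M$ is a rational homology manifold, there is a Poincar\'e duality isomorphism
\begin{equation}\label{eq:PD}
H^j(M)\cong H_c^{2N-j}(M)^\vee(-N).
\end{equation}
So $H^*(M)$ and $H_c^*(M)$ are canonically isomorphic to their associated graded spaces, compatibly with products.
By Propositions \ref{prop:kappa} and \ref{prop:C}, $H_c^*(M)\cong H^*(C)^W$, and part (1) follows.

The functor $\gr$ is exact, so Proposition \ref{prop:lift} remains true after applying it.
By \eqref{eq:action} and Proposition \ref{prop:A}, the operator $\Delta^{-1}a$ is then well defined, and it is multiplication by $r(a)$ on $H_c^*(M)$.
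Every class has the form $r(a)$.
By \eqref{eq:PD}, the ring $H^*(M)$ acts faithfully on $H_c^*(M)$.
This proves part (2).

Since $H_0(A)^{\sgn}$ is a quotient of $\Delta S^W$, the pure part of $H^*(M)$ is the image of $S^W$.
Part (3) now follows from Lemma \ref{lem:chow}.
\end{proof}

\section{Cohomology ring of the moduli space of plane curves}\label{sec:curves}

In this section $n=2$, and $\fa=\bigcap_{\ell\in\LL}\fa_\ell$.

\subsection{Reduction to a complex with two terms}

\begin{lemma}\label{lem:two}
There are isomorphisms of graded $S^W$-modules $H^0(C)^W\cong s_1^\delta\fa^W/I_\emptyset^W$ and $H^1(C)^W_k\cong Q_{k-\delta}$.
\end{lemma}

\begin{proof}
If $J$ spans $c^\perp$, then the only exponent that can be orthogonal to $J$ is $c=\frac d3s_1$.
So $I_J=s_1^\delta S$.

The other non-empty sets $J$ are $\{\lambda\}$ and $\{\lambda,-\lambda\}$.
The exponents orthogonal to such a $J$ lie on a line $\ell$ through $c$.
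The polynomials $g_{J,\mu}$ generate the ideal $s_1^\delta(f_\ell^+,f_\ell^-)$, where an empty product is $1$.
If $\ell\notin\LL$, we get $I_J=s_1^\delta S$.
If $\ell\in\LL$, we get $I_J=s_1^\delta\fa_\ell$.
Indeed, $W_J$ is trivial unless $\ell$ is a root line.
For a root line it is generated by a reflection that negates $u_\ell$ and exchanges $f_\ell^+$ with $f_\ell^-$.
Then $1,u_\ell$ is a basis of $S$ over $S^{W_J}$, and the generators of $\fa_\ell$ are $\int_Jf_\ell^+$ and $\int_Ju_\ell f_\ell^+$, up to scalars.

Thus $C$ surjects onto the exact complex $(S/s_1^\delta S)\otimes\bigwedge(\theta)$, and we may replace it by the kernel.
In the kernel, a line $\ell\in\LL$ contributes three copies of $s_1^\delta S/s_1^\delta\fa_\ell$, labelled by $\theta_\lambda$, $\theta_{-\lambda}$ and $\theta_\lambda\theta_{-\lambda}$.
The differential maps the first two onto the third, with kernel the multiples of $\theta_\lambda+\theta_{-\lambda}$.
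So $C$ is $W$-equivariantly quasi-isomorphic to
\[
s_1^\delta S/I_\emptyset\longrightarrow\bigoplus_{\ell\in\LL}s_1^\delta S/s_1^\delta\fa_\ell .
\]
It remains to take invariants.
\end{proof}

\subsection{Explicit computation of the Hilbert series}

Put $\overline S=S/(s_1)$.
For a homogeneous ideal $\mathfrak b\subset S$, let $\mathfrak b^{(i)}\subset\overline S$ be the image of $\{f\mid s_1^if\in\mathfrak b\}$.
The $s_1$-adic filtration of $S$ induces filtrations on $\mathfrak b$ and on $S/\mathfrak b$.
Their graded pieces are $\mathfrak b^{(i)}$ and $\overline S/\mathfrak b^{(i)}$, with degrees raised by $i$.
This is the classical method of residuation with respect to a line, which in general only bounds a Hilbert function \cite{CHT}.
Here it gives the exact answer.

\begin{lemma}\label{lem:lefschetz}
We have $\fa_\ell^{(i)}=(u_\ell^{\tau_{\ell,i}})$ and $\fa^{(i)}=(\pi_i)$, where $\pi_i=\prod_{\ell\in\LL}u_\ell^{\tau_{\ell,i}}$.
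The polynomial $\pi_i$ is $W$-invariant.
\end{lemma}

\begin{proof}
Fix $\ell$ and drop it from the notation.
The exponents on $\ell$ are linear forms in $s_1$ and $u$.
The ring $R=\Q[s_1,u]/(f^+,f^-)$ is the cohomology of the quotient
\[
\bigl((\C^{a^+}\setminus0)\times(\C^{a^-}\setminus0)\bigr)\big/(\C^\times)^2 ,
\]
where the torus acts with the factors of $f^+$ and $f^-$ as weights.
The character $s_1$ lies strictly between the two groups of weights, so this is the GIT quotient for $s_1$.
It is a projective simplicial toric variety, and $s_1$ is an ample class up to sign.

The Hilbert series of $R$ is $(1-t^{a^+})(1-t^{a^-})/(1-t)^2$.
By the hard Lefschetz theorem \cite[Section 12.5]{CLS}, multiplication by $s_1$ on $R$ has Jordan blocks of sizes
\[
a^++a^--1-2j,\qquad 0\le j<\min(a^+,a^-).
\]
The dimension $\tau$ of $s_1^iR/s_1^{i+1}R$ is the number of blocks of size greater than $i$.
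This is the number in the definition of $\tau_{\ell,i}$, before rounding.
As $s_1^iR/s_1^{i+1}R$ is generated by $s_1^i$ over $\Q[u]$, it equals $s_1^i\,\Q[u]/(u^\tau)$.
This gives $\fa_\ell^{(i)}$ when $\ell$ is not a root line.

For a root line, let $R'$ be the quotient of $\Q[s_1,u]$ by $f^++f^-$ and $(f^+-f^-)/u$.
Both generators are even in $u$.
So $R'$ is the direct sum of its even part and of $u$ times its even part, and multiplication by $u$ identifies the even part of $R'$ with the odd part of $R$.
The odd part of $\Q[u]/(u^\tau)$ has dimension $\lfloor\tau/2\rfloor$.
Hence $s_1^iR'/s_1^{i+1}R'$ has dimension $2\lfloor\tau/2\rfloor=\tau_{\ell,i}$, as required.

The forms $u_\ell$ are pairwise coprime in $\overline S$, so $\fa^{(i)}\subset(\pi_i)$.
Conversely, each $\fa_\ell$ is generated by forms in the two variables $s_1,u_\ell$.
So there is a form $h_\ell\equiv u_\ell^{\tau_{\ell,i}}\pmod{s_1}$ with $s_1^ih_\ell\in\fa_\ell$.
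Then $s_1^i\prod_\ell h_\ell\in\fa$, and therefore $\pi_i\in\fa^{(i)}$.

If $\ell$ is not a root line, its stabiliser fixes $u_\ell$, so the product of the $u_\ell$ over its orbit is invariant.
The root lines contribute an even power of $\Delta$.
\end{proof}

The next proof uses a cellular resolution in the sense of \cite{BS}.

\begin{lemma}\label{lem:fan}
The Hilbert series of $I_\emptyset^W$ is $\sum_{\sigma\in\FF/W}(-1)^{\dim\sigma}t^{\nu(\sigma)-3}P_\sigma(t)$.
\end{lemma}

\begin{proof}
For $\sigma\in\FF$, let $V_\sigma\subset\Pi$ be the span of the monomials whose exponents are negative on the relative interior of $\sigma$.
Let $g_\sigma$ be the Euler class of $\Pi/V_\sigma$, which has degree $\nu(\sigma)$.
Let $\mathfrak n$ be the ideal generated by all the $g_\sigma$.
Then $I_\emptyset^W=\int\mathfrak n=\Delta^{-1}\mathfrak n^{\sgn}$.

The union $\mathcal N$ of the $V_\sigma$ is the unstable locus of the torus.
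For $v\in\mathcal N$, the cones with $v\in V_\sigma$ fill an open angle, or the whole plane if $v=0$.
Looking at stalks, we see that the constant sheaf on $\mathcal N$ has a resolution whose term in degree $p$ is the sum of the constant sheaves on the $V_\sigma$ with $\dim\sigma=2-p$.
This gives a spectral sequence converging to the $T$-equivariant cohomology of $\Pi$ with supports in $\mathcal N$.
Its first page is
\begin{equation}\label{eq:cell}
0\to Sg_{\{0\}}\to\bigoplus_{\dim\sigma=1}Sg_\sigma\to\bigoplus_{\dim\sigma=2}Sg_\sigma\to0 .
\end{equation}
As before it degenerates at $E_2$, and homology in position $p$ and polynomial degree $k$ contributes classes of degree $2k-p$ and weight $2k$.
By Lemma \ref{lem:ss} for $L=T$, the limit is $\mathfrak n$, which is pure.
So \eqref{eq:cell} is a resolution of $\mathfrak n$.

The group $W_\sigma$ acts on the term $Sg_\sigma$ with a twist by the orientation character of the normal space to $\sigma$, which is $\sgn$.
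Hence the orbit of $\sigma$ contributes $g_\sigma S^{W_\sigma}$ to the anti-invariant part of \eqref{eq:cell}.
Take the alternating sum and divide by $t^{\deg\Delta}=t^3$.
\end{proof}

\subsection{The cohomology ring}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Theorem \ref{thm:B}(1), only $p=0$ and $p=1$ occur.
They give the even and the odd cohomology respectively, with the stated Hodge structures.
A product of two odd classes would have $p=2$, so it is zero.
The even part is $S^W/I$ by Theorem \ref{thm:B}(3).
The duality \eqref{eq:PD} is $S^W$-linear, so Lemma \ref{lem:two} identifies the odd part with the dual of $Q$.
This proves part (2).

The ring $\overline S^W=\Q[s_2,s_3]$ has Hilbert series $1/((1-t^2)(1-t^3))$.
By Lemma \ref{lem:lefschetz}, the Hilbert series of $\fa^W$ is this series multiplied by $\sum_it^{i+\tau_i}$.
Together with Lemmas \ref{lem:two} and \ref{lem:fan}, this gives the first formula of part (1).

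The invariants in $\overline S$ of the stabiliser of $\ell$ have Hilbert series $1/((1-t)(1-t^{w_\ell}))$, and $u_\ell^{\tau_{\ell,i}}$ is one of them.
The second formula now follows from Lemma \ref{lem:lefschetz} and the exact sequence
\[
0\to(S/\fa)^W\to\Bigl(\bigoplus_\ell S/\fa_\ell\Bigr)^W\to Q\to0 .
\]

For part (3) we must decide when $Q=0$.
If there are two $W$-orbits of lines with $\tau_{\ell,0}>0$, then $Q_0\ne0$.
The median $m_0=m_1$ carries the exponents $(j,j,d-2j)$.
It belongs to $\LL$ exactly when there is an integer $j$ with $d/3<j\le d/2$, that is, when $d\ge4$.

Suppose that $3\mid d$.
For $d\ge6$ the root lines give a second orbit with $\tau_{\ell,0}>0$.
For $d=3$ the set $\LL$ consists of the root lines, all $\tau_{\ell,i}$ are zero, and $Q=0$.

Suppose that $3\nmid d$.
A line through $c$ that contains an exponent has a primitive direction vector $u\equiv(1,1,1)\pmod3$.
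Its lattice points nearest to $c$ on the two sides are $c+\frac k3u$, with $k=-1,2$ if $d\equiv1$ and $k=1,-2$ if $d\equiv2\pmod 3$.
The line belongs to $\LL$ exactly when both points have non-negative coordinates.
For $d\ge8$ this holds for $u=(4,1,-5)$, which gives a second orbit.

For $d=4,7$ the condition forces all $u_i\ge-2$, and for $d=5$ it forces all $u_i\le1$.
In these three cases $u$ is therefore a permutation of $(1,1,-2)$, and $\LL$ consists of the medians.
There is exactly one $j$ with $d/3<j\le d/2$, so $\tau_{\ell,i}\le1$.
Each bracket in the second formula of part (1) is then either trivially zero or equal to
\[
\frac{1-t}{(1-t)(1-t^2)}-\frac{1-t^3}{(1-t^2)(1-t^3)}=0 .
\]
Hence $Q=0$.
\end{proof}

\begin{example}
For $d=4$ we have $\tau_0=\tau_1=3$ and $\tau_i=0$ for $i\ge2$.
The sum over $\FF/W$ is
\[
\frac{t^3+t^5-t^6}{(1-t)^3}-\frac{t^3+t^6}{(1-t)^2(1-t^2)}+\frac{t^{12}}{(1-t)(1-t^2)(1-t^3)},
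\]
and the first formula of Theorem \ref{thm:A} becomes $t^2+2t^3+2t^4+t^5+t^6$.
The class $e_\lambda$ for $\lambda=(-1,0,1)$ is the Euler class from which the relations of \cite{DG} are obtained.

For $d=6$ there are two orbits of lines.
The sequence $(\tau_{\ell,i})_i$ is $(2,0,0,\dots)$ for a root line and $(1,1,0,\dots)$ for a median.
The second formula gives $t+t^2+t^3+t^5$, and $N=19$.
\end{example}

\appendix

\section{Equivariant cohomology of semistable loci}

The following presentation is essentially that of \cite{ES,Bri}.
We derive the form we need from Kirwan's stratification.

\begin{lemma}\label{lem:ss}
Let $L\supset T$ be a Levi subgroup of $G$, with Weyl group $W_L$ and integration map $\int_L\colon S\to S^{W_L}$.
Let $V\subset\Pi$ be an $L$-submodule, and $V^{ss}$ its semistable locus for $L\cap\SL_{n+1}(\C)$.
For $\mu\in\Z^{n+1}\cap c^\perp$, let $g_\mu$ be the product of the weights $m$ of $V$ with $\langle m,\mu\rangle\ge0$.
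Then $H_L^*(V^{ss})$ is the quotient of $S^{W_L}$ by the span of all $\int_Lfg_\mu$, $f\in S$.
\end{lemma}

\begin{proof}
The ring $H_L^*(V\setminus0)=H^*_{L\cap\SL}(\mathbb PV)$ is a quotient of $S^{W_L}$, and by Kirwan surjectivity \cite{Kir} it maps onto $H_L^*(V^{ss})$.
The kernel of $S^{W_L}\to H_L^*(V^{ss})$ is the image of $\BM_*^L(V\setminus V^{ss})$.
Let $V_\mu\subset V$ be the span of the weight vectors that are negative on $\mu$, and $B\supset T$ a Borel subgroup of $L$ that preserves it.
The push-forward of $f\in S$ along $L\times_BV_\mu\to V$ is $\pm\int_Lfg_\mu$, so these classes lie in the kernel.

The unstable locus consists of the origin and the strata of \cite{Kir}.
Each stratum has the form $L\times_PV_\beta^\circ$, where $P$ is parabolic and $V_\beta^\circ$ is open in a $P$-stable subspace $V_\beta$ of some $V_\mu$.
The map from $L\times_PV_\beta$ to the closure of the stratum is proper, and it is an isomorphism over the stratum.
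The set $V_\beta^\circ$ is a vector bundle over a semistable locus for a Levi factor of $P$, so $H_P^*(V_\beta)\to H_P^*(V_\beta^\circ)$ is onto, again by Kirwan surjectivity.
By induction over the strata, $\BM_*^L(V\setminus V^{ss})$ is spanned by push-forwards from the origin and from the spaces $L\times_PV_\beta$.
Here $P$ may be replaced by a Borel subgroup.
Since the Euler class of $V/V_\beta$ is a multiple of $g_\mu$, these push-forwards have the stated form.
\end{proof}

\section{The Chow ring of the stack of GIT-stable hypersurfaces}

The argument for the Chow ring below is the one given for quartics in \cite{DG}.

\begin{lemma}\label{lem:chow}
The kernel of $S^W\to H_G^*(\UU)$ is $I$, and the Chow ring of $[\UU/G]$ is $S^W/I$.
\end{lemma}

\begin{proof}
Put $\Sigma=\Pi\setminus\UU=G\cdot Z$.
For each $\lambda\in\Lambda$ choose a Borel subgroup $B_\lambda\supset T$ that preserves $\Pi_\lambda$.
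The map
\[
\widetilde\Sigma=\coprod_{\lambda\in\Lambda}G\times_{B_\lambda}\Pi_\lambda\longrightarrow\Sigma
\]
is proper and surjective, and its source is smooth.
So it is onto on rational equivariant Chow groups.
It is also onto on the lowest weight part of equivariant Borel--Moore homology \cite[Section 8.2]{Del}.
Since $\BM_*^G(\Pi)$ is pure, the images of $\BM_*^G(\widetilde\Sigma)$ and $\BM_*^G(\Sigma)$ in it coincide.

In both theories, the equivariant ring of $\Pi$ is $S^W$ and that of $G\times_{B_\lambda}\Pi_\lambda$ is $S$ \cite{EG}.
The push-forward is $f\mapsto\pm\int fe_\lambda$.
The two localisation sequences for $\Sigma\subset\Pi$ give the two statements.
\end{proof}

\end{document}
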